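\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\eps{\varepsilon}
\newcommand\gl{\lambda}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\bt{\mathbf t}
\newcommand\fise{f_{\mathrm{ISE}}}
\newcommand\ninf[1]{\|#1\|_\infty}

\begin{document}
\title{Sharp local limit laws for the profile of embedded trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vertical profile of a conditioned Galton--Watson tree with independent
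displacements is known to converge uniformly, after rescaling, to the density
of ISE. We prove that its discrete derivative converges uniformly as well.
Only finite variances are needed, and the displacements of siblings may be
arbitrarily dependent.

For independent displacements we then determine exactly, in every dimension
and every H\"older norm, when the local limit law holds. In particular, uniform
convergence holds if and only if the offspring tail is $o((x\log x)^{-2})$ in
dimension two, and $o(x^{-4})$ in dimension three.

In dimension one we also extend the uniform convergence of the profile to
infinite variances.
\end{abstract}
\maketitle

\section{Introduction}

The objects of this paper are random trees whose nodes carry labels in $\Z^d$.
A \emph{brood} is a finite, possibly empty, sequence $(Y_1,\dots,Y_\xi)$ in
$\Z^d$. Fix a probability distribution on broods. Start from a root with label
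$0$ and give each node $v$ an independent random brood; then $v$ has $\xi$
children, with labels $\ell(v)+Y_1,\dots,\ell(v)+Y_\xi$. Let $T$ be the
resulting labelled Galton--Watson tree, and let $T_n$ be $T$ conditioned to have
$n$ nodes. Put
\[
N:=\sum_{i=1}^\xi\delta_{Y_i},\qquad \theta:=\E N .
\]
Except in Theorem~\ref{Tstable}, our standing assumptions are
\begin{equation}\label{A}
\begin{gathered}
\E\xi=1,\qquad 0<\sigma^2:=\operatorname{Var}\xi<\infty,\\
\text{$\theta$ has mean $0$ and finite covariance matrix $\Sigma$,}\\
\text{the support of $\theta$ generates $\Z^d$.}
\end{gathered}
\end{equation}
We speak of \emph{independent displacements} if, given $\xi$, the $Y_i$ are
i.i.d.\ with law $\theta$. Binary trees with their natural labelling are a
dependent example: the brood is uniform on $\{\emptyset,(-1),(1),(-1,1)\}$.

The \emph{profile} $X(j)$, $j\in\Z^d$, is the number of nodes of $T$ with label
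$j$, and $X_n$ is the profile of $T_n$. Once rescaled, $X_n$ converges as a
measure to Aldous's integrated superbrownian excursion, ISE \cite{AldousISE}.
For dependent displacements, see Marckert \cite{Marckert} and Addario-Berry,
Donderwinkel, Goldschmidt and Mitchell \cite{ADGM}. A \emph{local limit law}
asserts that $X_n$ converges as a function to the density $\fise$.

For $d=1$, Bousquet-M\'elou and Janson \cite[Theorems 3.1 and 3.6]{BMJ} proved
uniform convergence for binary trees and for two families of plane trees. They
conjectured it for all independent displacements satisfying \eqref{A}, and
Devroye and Janson \cite{DJ} proved this conjecture. Chapuy and Marckert
\cite{CM} showed that for binary trees the discrete derivative converges too,
and that $\fise'$ is H\"older continuous of every order below $1/2$ and of no
order above. Metz-Donnadieu \cite{MD} has announced a related limit theorem for
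the edge profile of forests with independent steps $\pm1$.

For $d=2,3$, ISE still has a continuous density \cite{Sugitani,LGL}. Le Gall and
Lin \cite{LGL} proved finite-dimensional convergence of the profile away from
the origin, for independent displacements with tail $o(x^{-4})$ and $\xi$ with
an exponential moment. They left open whether functional convergence holds, and
whether the moment assumptions can be relaxed. Lalley and Zheng \cite{LZ} have a
functional theorem for unconditioned nearest-neighbour branching random walks
started from many particles, also with exponential offspring tails.

Our first main result is that for $d=1$ the profile and its discrete derivative
converge uniformly under \eqref{A} alone. Our second gives necessary and
sufficient conditions for convergence in H\"older norms, in all dimensions.
These are tail conditions on the brood, in the spirit of those for discrete
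snakes \cite{JM} and for the H\"olderian invariance principle \cite{RS}. No
moment of $\theta$ beyond the second is ever needed.

The proofs rest on the identity $X-\theta*X=\delta_0+M$, where $M$ is a sum of
martingale differences. This is a discrete form of the Tanaka formula for
super-Brownian local time \cite{AL}. We estimate $M$ one scale at a time, invert
$X\mapsto X-\theta*X$, and then pass from $T$ to $T_n$ by cutting $T_n$ in two.

The results are stated in Section~\ref{Sres}, and Section~\ref{Scrt} treats the
global limit. The positive results are proved in
Sections~\ref{Ssuff}--\ref{Sder} and the negative ones in Section~\ref{Snec}.
Infinite variances are the subject of Section~\ref{Sother}.

Limits are taken as $n\to\infty$, with $\P(|T|=n)>0$ whenever $T_n$ is involved.
The letters $C,c$ stand for positive constants that may depend on the brood
distribution and on fixed exponents. Throughout, $r$ and $R$ run over
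$1,2,4,\dots$, and
\[
\gl:=n^{1/4},\qquad h:=r/\gl .
\]

\section{Local limit results}\label{Sres}

For $F:\Z^d\to\R$, let $\bar F$ be its multilinear interpolation, let $\nabla F$
be the vector of forward differences $F(\cdot+e_i)-F$, and let
$\widehat F(u):=\sum_jF(j)e^{\mathrm iu\cdot j}$. Define
\[
g_n(x):=\gl^{d-4}\bar X_n(\gl x),\qquad
\dot g_n(x):=\gl^{d-3}\,\overline{\nabla X_n}(\gl x).
\]
The expected limit is $f(x):=\det(\gamma)\,\fise(\gamma x)$, where
$\gamma:=\sigma^{1/2}\Sigma^{-1/2}$ and ISE is normalized as in
\cite{AldousISE,BMJ}.

For $0\le\alpha<1$, put
\[
\omega_\alpha(g,\rho):=\sup_{0<|x-y|\le\rho}\frac{|g(x)-g(y)|}{|x-y|^\alpha}.
\]
Let $C_0^\alpha$ be the separable Banach space of continuous functions $g$ on
$\R^d$ that vanish at infinity and satisfy $\omega_\alpha(g,\rho)\to0$ as
$\rho\to0$, with norm $\ninf g+\omega_\alpha(g,1)$. It is the closure of the
compactly supported Lipschitz functions in the usual H\"older space, and
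$C_0^0=C_0(\R^d)$. We say that \emph{the local limit law holds in $C^s$} if
\begin{align*}
g_n&\dto f&&\text{in }C_0^s,&&\text{when }0\le s<1,\\
(g_n,\dot g_n)&\dto(f,\operatorname{grad}f)&&\text{in }C_0^0\times(C_0^{s-1})^d,
&&\text{when }1\le s<2.
\end{align*}
That the limit exists and lies in the space is part of the assertion. The
theorems of \cite{BMJ,DJ} concern $d=1$ and $s=0$.

\begin{theorem}\label{T1}
Let $d=1$ and assume \eqref{A}. Then the local limit law holds in $C^1$, that is,
\[
\Bigl(n^{-3/4}\bar X_n(n^{1/4}x),\ n^{-1/2}\,\overline{\nabla X_n}(n^{1/4}x)\Bigr)
\dto\bigl(\gamma\fise(\gamma x),\ \gamma^2\fise'(\gamma x)\bigr)
\]
in $C_0(\R)^2$. Hence it holds in $C^s$ for every $s\le1$.
\end{theorem}

In all remaining cases the answer depends on how many siblings can be born close
together. Let $N^*(r)$ be the largest mass that $N$ gives to a translate of
$\{1,\dots,r\}^d$. For $\tau\ge0$, put
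\[
\xi_\tau:=\max_r r^{-\tau}N^*(r)\le\xi .
\]

\begin{theorem}\label{T2}
Assume \eqref{A}, let $0\le s<2$, and put $\tau:=d+s-2$.
\begin{enumerate}
\item[(i)] If $s\ge2-d/2$, the local limit law does not hold in $C^s$.
\item[(ii)] If $0<s<2-d/2$ and $\tau>0$, it holds in $C^s$ if and only if
\begin{equation}\label{tail}
\P(\xi_\tau>x)=o\bigl(x^{-4/(2-\tau)}\bigr),\qquad x\to\infty .
\end{equation}
\item[(iii)] It holds in $C^0$ if $d=2$ and $\P(\xi>x)=o((x\log x)^{-2})$, and
also if $d=3$ and $\P(\xi>x)=o(x^{-4})$. For independent displacements these
conditions are necessary.
\end{enumerate}
\end{theorem}

The two theorems cover every pair $(d,s)$. For independent displacements the
outcome does not depend on $\theta$.

\begin{corollary}\label{C1}
Assume \eqref{A} and independent displacements. The local limit law holds in
$C^s$ exactly in the following cases.
\[
\begin{array}{lll}
d=1,&0\le s\le1:&\text{always};\\
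d=1,&1<s<3/2:&\P(\xi>x)=o(x^{-4/(3-s)});\\
d=2,&s=0:&\P(\xi>x)=o((x\log x)^{-2});\\
d=2,&0<s<1:&\P(\xi>x)=o(x^{-4/(2-s)});\\
d=3,&0\le s<1/2:&\P(\xi>x)=o(x^{-4/(1-s)}).
\end{array}
\]
\end{corollary}

Thus the conjecture of \cite{BMJ} becomes false for $d=2$ and $d=3$: a tail of
order $(x\log x)^{-2}$ has finite variance, but destroys uniform convergence. In
the other direction, if $d\le3$ and $\E\xi^{8/(4-d)}<\infty$, then the local
limit law holds for every $s<2-d/2$, whatever the dependence.

\begin{remark}
For dependent displacements with $s=0$ and $d=2,3$, the condition in (iii) is
proved only to be sufficient. This is the one case under \eqref{A} where we do
not have an exact criterion.
\end{remark}

Finally, for $d=1$ and $s=0$ both variance assumptions can be removed. An integer
valued variable has \emph{span} $1$ if its support generates $\Z$.

\begin{theorem}\label{Tstable}
Let $d=1$, with independent displacements distributed as $\eta$. Instead of
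\eqref{A}, assume that $\E\xi=1$, $\E\eta=0$, and that both variables have span
$1$. Assume also that, for independent copies and some constants $B_m,D_m>0$,
\[
(\xi_1+\dots+\xi_m-m)/B_m\qquad\text{and}\qquad(\eta_1+\dots+\eta_m)/D_m
\]
converge in distribution to non-degenerate stable laws with indices
$\alpha_\xi,\alpha_\eta\in(1,2]$. Let $\gl_n:=D_{\lfloor n/B_n\rfloor}$. Then
$n^{-1}\gl_n\bar X_n(\gl_nx)$ converges in distribution in $C_0(\R)$ to a random
probability density. If both stable laws are standard normal, the limit is
$\fise$.
\end{theorem}

\section{The Brownian CRT and the global limit}\label{Scrt}

We use two results of Aldous \cite{AldousIII}. First, the contour function of
$T_n$, with time rescaled to $[0,1]$ and heights multiplied by $\sigma n^{-1/2}$,
converges in distribution in $C[0,1]$ to twice a Brownian excursion. Second,
consider the continuum random tree (CRT) coded by this limit. The subtree spanned
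by the root and $k$ independent random points has one of $(2k-3)!!$ binary
shapes, and for each shape its $2k-1$ edge lengths have density
\begin{equation}\label{crt}
xe^{-x^2/2},\qquad x:=\textstyle\sum_e x_e .
\end{equation}
Run a Brownian motion with covariance $\Sigma/\sigma$ along the CRT, and let
$\mu$ be the image of the mass measure. Then $\mu$ is the image of ISE under
$\gamma^{-1}$. It has compact support, and its density, if there is one, is $f$.

Let $\pi_{j,n}$ be the probability that $j$ independent copies of $T$ have $n$
nodes in all, and put $\pi_n:=\pi_{1,n}$. Let $D$ be the greatest common divisor
of the support of $\xi$. The Otter--Dwass formula
$\pi_{j,n}=\frac jn\P(\xi_1+\dots+\xi_n=n-j)$ and the local central limit theorem
give, uniformly in $j\equiv n\pmod D$,
\begin{equation}\label{dwass}
\pi_{j,n}=\frac{Dj}{\sigma\sqrt{2\pi}\,n^{3/2}}
\bigl(e^{-j^2/(2\sigma^2n)}+o(1)\bigr).
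\end{equation}
In particular,
\begin{equation}\label{size}
cn^{-1/2}\le\P(|T|\ge n)\le Cn^{-1/2},\qquad \E(|T|\wedge n)\le C\sqrt n .
\end{equation}

For $d=1$ the next lemma follows from \cite[Theorem 1.1]{ADGM}, where the
extension to $d>1$ is also indicated. We include a short proof by the usual
counting of spanned subtrees.

\begin{lemma}\label{Lglobal}
We have $\mu_n:=n^{-1}\sum_{v\in T_n}\delta_{\ell(v)/\gl}\dto\mu$.
\end{lemma}

\begin{proof}
It suffices to prove
\begin{equation}\label{mom}
\E\int F\,d\mu_n^{\otimes k}\to\E\int F\,d\mu^{\otimes k}
\end{equation}
for every $k$ and every continuous $F:(\R^d)^k\to[0,1]$. Fix a shape and integers
$m_e\ge1$, and put $m:=\sum_em_e$. Consider the $k$-tuples of nodes that span,
together with the root, a subtree of this shape in which the path corresponding
to $e$ has $m_e$ nodes with exactly one child in the subtree.

Sum over the choices of children along the subtree. At each of these $m$ nodes,
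the measure $\E\sum_{i\le\xi}\delta_{(Y_i,\xi-1)}$ is a probability law. Under it
the displacement has law $\theta$, and the number of other children has mean
$\sigma^2$. At each of the $k-1$ branch points, the corresponding sum over
ordered pairs of distinct children has total mass $\sigma^2$. What remains of $T$
is a forest of $S$ independent trees, rooted at the other children and at the $k$
chosen nodes. It must have $n':=n-m-k+1$ nodes, and $S\equiv n'\pmod D$
automatically. Hence these tuples contribute
\[
\sigma^{2k-2}n^{-k}\pi_n^{-1}\,\widetilde\E\bigl[F\,\pi_{S,n'}\bigr]
\]
to the left side of \eqref{mom}, where $\widetilde\E$ refers to the product of
the normalized laws just described.

Let $\sigma m_e/\sqrt n\to x_e>0$. Then $S/\sqrt n\pto\sigma x$, so
$\pi_{S,n'}/(\pi_n\sqrt n)\pto\sigma xe^{-x^2/2}$ by \eqref{dwass}. The
displacements along the paths, divided by $\gl$, converge to independent centred
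Gaussian vectors with covariances $x_e\Sigma/\sigma$. The contribution is
therefore at least
\[
(\sigma/\sqrt n)^{2k-1}\bigl(xe^{-x^2/2}\,\E F(\text{Gaussian labels})+o(1)\bigr).
\]
Sum over the shapes and the $m_e$. By Fatou's lemma and \eqref{crt}, the lower
limit of the left side of \eqref{mom} is at least the right side. The same holds
for $1-F$, and \eqref{mom} follows.
\end{proof}

\section{Sufficiency: Proof of the positive part of Theorem~\ref{T2}}\label{Ssuff}

In Sections~\ref{Ssuff}--\ref{Sder} we assume $d\le3$. We begin with a
compactness argument like that of \cite[Section 7]{BMJ}. For $F:\Z^d\to\R$, let
\[
[F]_{\alpha,\rho}:=\max_{y\in\Z^d,\ 0<|y|\le\rho\gl}
(\gl/|y|)^\alpha\,\ninf{F(\cdot+y)-F},
\]
an empty maximum being $0$.

\begin{lemma}\label{Ltight}
Let $0\le\alpha<1$.
\begin{enumerate}
\item[(i)] If $\gl^{d-4}[X_n]_{\alpha,\rho_n}\pto0$ for every sequence
$\rho_n\to0$, then the local limit law holds in $C^\alpha$.
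\item[(ii)] If $d=1$, the local limit law holds in $C^0$, and
$\gl^{-2}[\nabla X_n]_{\alpha,\rho_n}\pto0$ for every $\rho_n\to0$, then it holds
in $C^{1+\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Interpolation gives
$\omega_\alpha(g_n,\rho)\le C\gl^{d-4}[X_n]_{\alpha,\rho+C/\gl}$. Hence
\[
\lim_{\rho\to0}\limsup_n\P\bigl(\omega_\alpha(g_n,\rho)>\eps\bigr)=0
\qquad\text{for every }\eps>0.
\]
By Lemma~\ref{Lglobal}, the probability measures $g_n\,dx$ converge in
distribution to $\mu$. Since
\[
0\le g_n(x)\le\omega_0(g_n,\rho)+C\rho^{-d}\int_{|y-x|\le\rho}g_n(y)\,dy,
\]
the $g_n$ are, with probability close to $1$, uniformly bounded and uniformly
small outside a large ball. By the Arzel\`a--Ascoli theorem, $(g_n)$ is tight in
$C_0^\alpha$. The map $g\mapsto g\,dx$ is continuous and injective, so all
subsequential limits have the same law, that of a density of $\mu$
\cite[Lemma 7.1]{BMJ}.

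(ii) The same bound on $\omega_\alpha$ holds for $\dot g_n$, and
\[
\bigl|\dot g_n(x)-\rho^{-1}(g_n(x+\rho)-g_n(x))\bigr|
\le\omega_0(\dot g_n,\rho+1/\gl).
\]
Thus $(\dot g_n)$ is tight in $C_0^\alpha$, and in every subsequential limit of
$(g_n,\dot g_n)$ the second component is the derivative of the first.
\end{proof}

The next lemma removes the conditioning. It uses Aldous's formula for a random
fringe subtree \cite{AldousF}, as Devroye and Janson \cite{DJ} did, but applies
it to both sides of the cut.

\begin{lemma}\label{Ltransfer}
Let $\Phi_n$ be translation invariant seminorms on the finitely supported
functions on $\Z^d$, with $\Phi_n(\delta_0)\to0$. If
\[
\P\bigl(|T|\le n,\ \Phi_n(X)>\eps\bigr)=o(n^{-1/2})\qquad\text{for every }\eps>0,
\]
then $\Phi_n(X_n)\pto0$.
\end{lemma}

\begin{proof}
Let $u$ be a node of a labelled tree $\bt$ with $n$ nodes. Let $\bt_u$ consist of
$u$ and its descendants, with labels shifted by $-\ell(u)$. Let $\bt^u$ be $\bt$
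with the strict descendants of $u$ removed. Then $|\bt_u|+|\bt^u|=n+1$ and
\begin{equation}\label{cut}
\P(T=\bt)=\P(T=\bt^u)\,\P(T=\bt_u)/\P(\xi=0).
\end{equation}
The profile of $\bt$ is that of $\bt^u$, plus a translate of that of $\bt_u$,
minus $\delta_{\ell(u)}$. Given $a>0$, call $u$ \emph{central} if both pieces
have at least $an$ nodes, and let $c_n(a)$ be the number of central nodes of
$T_n$.

Let $v$ be the node visited halfway through the contour of $T_n$, and let $H$ be
its depth. Suppose that the contour function oscillates by less than $H/3$ on
every time interval of length $2an$. Then every ancestor of $v$ with depth in
$[H/3,2H/3]$ is central. The limiting excursion is continuous and is positive at
$1/2$, so
\begin{equation}\label{central}
\lim_{a\to0}\limsup_n\P\bigl(c_n(a)<a\sqrt n\bigr)=0 .
\end{equation}

Call a tree \emph{bad} if it has at most $n$ nodes and $\Phi_n$ of its profile
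exceeds $\eps$. The pair $(\bt,u)$ is determined by $\bt_u$, $\bt^u$ and a leaf
of $\bt^u$. So, by \eqref{cut} and \eqref{dwass}, the expected number of central
nodes of $T_n$ for which one of the two pieces is bad is at most
\[
\frac{2n\,\P(T\text{ is bad})}{\P(\xi=0)}\,\max_{an\le m\le n}\frac{\pi_m}{\pi_n}
=o(\sqrt n).
\]
If $\Phi_n(X_n)>3\eps$ and $n$ is large, every central node has a bad piece.
Markov's inequality gives
$\P(\Phi_n(X_n)>3\eps)\le\P(c_n(a)<a\sqrt n)+o(1)$, and \eqref{central} completes
the proof.
\end{proof}

We separate scales by a Littlewood--Paley decomposition. Fix a smooth even
function $\chi:\R^d\to[0,1]$ that equals $1$ for $|u|\le1/2$ and $0$ for
$|u|\ge1$. Define $\varphi_1:=\delta_0$, and for $r\ge2$ define $\varphi_r$ by
$\widehat\varphi_r(u)=\chi(ru)$ on $[-\pi,\pi]^d$. Then
$\varphi_r(j)=r^{-d}\varphi(j/r)$ for $r\ge2$, where $\varphi$ is a fixed
Schwartz function. Put $\psi_r:=\varphi_r-\varphi_{2r}$. These functions are even,
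$\psi_r$ has sum $0$, and
\begin{equation}\label{decay}
|\varphi_r(j)|+|\psi_r(j)|\le Cr^{-d}(1+|j|/r)^{-10}.
\end{equation}
For $F\in\ell^1(\Z^d)$ we have $\varphi_R*F=\sum_{r\ge R}\psi_r*F$ uniformly, and
in particular $F=\sum_r\psi_r*F$. The supports of the Fourier transforms show
that $\varphi_{4r}*\psi_r=0$, and that $\varphi_{r/2}*\psi_r=\psi_r$ for $r\ge2$.
The last identity gives Bernstein's inequality
\begin{equation}\label{bern}
\ninf{\psi_r*F(\cdot+y)-\psi_r*F}\le C\min(1,|y|/r)\,\ninf{\psi_r*F},
\end{equation}
which is trivial for $r\le2$.

The following estimate is the heart of the proof. It is established in
Section~\ref{Skey}.

\begin{lemma}\label{Lkey}
Suppose that there are a function $Z\ge0$ of the brood, and positive numbers
$z_n$ and $a_n(r)$, $r\le\gl$, such that $\sum_{r\le\gl}a_n(r)\le C$ and
\begin{gather}
r^{2-d}N^*(r)\le\gl^{4-d}a_n(r)\,Z/z_n\qquad(r\le\gl),\label{H1}\\
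n\E[Z;\,Z>\eps z_n]=o(z_n)\qquad\text{for every }\eps>0.\label{H2}
\end{gather}
Then
\begin{equation}\label{apriori}
\lim_{K\to\infty}\limsup_n\sqrt n\,\P\bigl(|T|\le n,\ \ninf X>K\gl^{4-d}\bigr)=0 .
\end{equation}
Moreover, let $\eps>0$, $0<\beta<2-d/2$ and $\rho_n\to0$. Outside an event of
probability $o(n^{-1/2})$, the condition $|T|\le n$ implies
\begin{equation}\label{blocks}
\ninf{\psi_r*X}\le\gl^{4-d}\bigl(\eps a_n(r)+h^\beta\bigr)
\qquad\text{for all }r\le\rho_n\gl .
\end{equation}
\end{lemma}

We apply the lemma with the following choices.
\[
\begin{array}{llll}
\text{Theorem~\ref{T2}(ii):}&Z=\xi_\tau,&z_n=\gl^{2-\tau},&a_n(r)=h^s;\\
d=1,\ s=0:&Z=\xi,&z_n=\gl^2,&a_n(r)=h;\\
d=2,\ s=0:&Z=\xi,&z_n=\gl^2/\log n,&a_n(r)=1/\log n;\\
d=3,\ s=0:&Z=\xi,&z_n=\gl,&a_n(r)=1/r .
\end{array}
\]
In each line \eqref{H1} is immediate. Condition \eqref{H2} follows by integrating
the assumed tail bound, and in the second line from $\E\xi^2<\infty$.

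Write $s=\kappa+\alpha$ with $\kappa\in\{0,1\}$ and $0\le\alpha<1$. In the cases
listed, either $s=0$ or $\alpha>0$, and $\kappa=1$ only if $d=1$. Let $F=X$ if
$\kappa=0$ and $F=\nabla X$ if $\kappa=1$. By \eqref{bern},
$\ninf{\psi_r*F}\le Cr^{-\kappa}\ninf{\psi_r*X}$.

Given $\rho_n\to0$, put $\rho_n':=\rho_n^{(1-\alpha)/5}$ and choose
$\beta\in(s,2-d/2)$. Suppose that $|T|\le n$ and that \eqref{blocks} holds for
$r\le\rho_n'\gl$. For larger $r$ use $\ninf{\psi_r*X}\le Cnr^{-d}$. If $|y|=t\gl$
with $0<t\le\rho_n$, then \eqref{bern} gives
\begin{multline*}
\gl^{d+\kappa-4}\ninf{F(\cdot+y)-F}\\
\le C\sum_{r\le\rho'_n\gl}\min(1,t/h)\,h^{-\kappa}\bigl(\eps a_n(r)+h^\beta\bigr)
+Ct(\rho'_n)^{-4}.
\end{multline*}
The last term is at most $C\rho'_nt^\alpha$. If $s=0$, the sum is at most
$C\eps+o(1)$. If $\alpha>0$, then $a_n(r)=h^s$, and for large $n$ the sum is at
most $2\eps\sum_r\min(1,t/h)h^\alpha\le C\eps t^\alpha$. In both cases
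$\gl^{d+\kappa-4}[F]_{\alpha,\rho_n}\le C\eps$ for large $n$.

Lemma~\ref{Ltransfer} carries this over to $T_n$, and Lemma~\ref{Ltight} applies.
We obtain first the local limit law in $C^0$ for $d=1$, and then the sufficiency
in Theorem~\ref{T2}(ii) and (iii). \qed

\section{Proof of Lemma~\ref{Lkey}}\label{Skey}

Construct $T$ in depth-first order from an i.i.d.\ sequence of broods, with
counting measures $N_1,N_2,\dots$ and natural filtration $(\cF_i)$. The event
$\{i\le|T|\}$ and the label $\ell_i$ of the $i$th node are
$\cF_{i-1}$-measurable. Let $LF:=F-\theta*F$. Every node except the root is a
child of exactly one node, so
\begin{equation}\label{tanaka}
LX=\delta_0+M,\qquad M:=\sum_{i\le|T|}(N_i-\theta)(\cdot-\ell_i).
\end{equation}

We first invert $L$ at a given scale. The proof needs no pointwise estimates of
the Green function, which is why two moments of $\theta$ suffice.

\begin{lemma}\label{Lschauder}
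For all $r$ and all bounded $F$,
\[
cr^2\ninf{\psi_r*LF}\le\ninf{\psi_r*F}\le Cr^2\ninf{\psi_r*LF}.
\]
\end{lemma}

\begin{proof}
Let $G:=\psi_r*F$. Since $\theta$ has mean $0$ and finite variance, Taylor's
formula gives $\|L\varphi_r\|_1\le Cr^{-2}$. As $G=\varphi_{r/2}*G$, the first
inequality follows for $r\ge2$; it is trivial for $r=1$.

Let $p_t:=e^{-tL}\delta_0$. This is the law of $\sum_z z\Pi_z$, where the $\Pi_z$
are independent Poisson variables with means $t\theta(z)$. A Poisson law with
mean $a$ is within $Ca^{-1/2}$ in $\ell^1$ of its shift by $1$. Each unit vector
is an integer combination of points in the support of $\theta$, and therefore
$\|p_t-p_t(\cdot-y)\|_1\le C|y|t^{-1/2}$. Since $\varphi_{4r}*G=0$ and
$\varphi_{4r}$ has sum $1$,
\[
\ninf{p_t*G}\le\|p_t-\varphi_{4r}*p_t\|_1\ninf G\le Crt^{-1/2}\ninf G .
\]
We also have $\ninf{G-p_t*G}\le t\ninf{LG}$. Choose $t=C'r^2$ with $C'$ so large
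that $\ninf{p_t*G}\le\frac12\ninf G$.
\end{proof}

Next we truncate. For a set $\cA$ of broods, let $N^\cA$ be $N$ if the brood lies
in $\cA$ and $0$ otherwise. Put $\theta^\cA:=\E N^\cA$, and define $M^\cA$ as in
\eqref{tanaka} with $N_i^\cA-\theta^\cA$ in place of $N_i-\theta$. Let
$\mathcal G_\cA$ be the event that all broods of $T$ lie in $\cA$. Then, using
\eqref{size},
\begin{gather}
M=M^\cA-(\theta-\theta^\cA)*X\qquad\text{on }\mathcal G_\cA,\label{trunc1}\\
\P(|T|\le n,\ \mathcal G_\cA^c)\le\E(|T|\wedge n)\,\P(\cA^c)
\le C\sqrt n\,\P(\cA^c).\label{trunc2}
\end{gather}

Fix a real $w\in\ell^2(\Z^d)$ and $H>0$. Let $J_i$ be the indicator of the event
that $i\le|T|$ and no label occurs more than $H$ times among
$\ell_1,\dots,\ell_i$. It is $\cF_{i-1}$-measurable, so for each $x$
\begin{equation}\label{mart}
W_k(x):=\sum_{i\le k}J_i\,\bigl(w*(N_i^\cA-\theta^\cA)\bigr)(x-\ell_i)
\end{equation}
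is a martingale. Its $i$th increment has conditional variance at most
$J_iV(x-\ell_i)$, where by the Cauchy--Schwarz inequality
\begin{equation}\label{V}
V(y):=\E\bigl(w*N(y)\bigr)^2\le\E\Bigl[\xi\sum_{j\le\xi}w(y-Y_j)^2\Bigr].
\end{equation}
The conditional variances therefore add up to at most
\begin{equation}\label{bracket}
H\sum_yV(y)\le CH\|w\|_2^2 .
\end{equation}
For $K\ge1$, let
\[
E_K:=\{|T|\le n,\ \ninf X\le K\gl^{4-d}\}.
\]

\begin{lemma}\label{Lmart}
Suppose that $\ninf{w*N^\cA}\le b$ always. Let $\Lambda\subseteq\Z^d$ and
$S:=\sup_y\sum_{x\in\Lambda}w(x-y)^2$. For every integer $p\ge1$,
\[
\sum_{x\in\Lambda}\P\bigl(E_K,\ |w*M^\cA(x)|\ge3pb\bigr)
\le\frac{C\sqrt n\,S}{b^2}
\Bigl(\frac{CK\gl^{4-d}\|w\|_2^2}{b^2}\Bigr)^{p-1}.
\]
\end{lemma}

\begin{proof}
Take $H=K\gl^{4-d}$, so that $w*M^\cA(x)=W_n(x)$ on $E_K$. Let $k_0=0$, and let
$k_j$ be the first $k>k_{j-1}$ with $|W_k(x)-W_{k_{j-1}}(x)|\ge b$. The
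increments are bounded by $2b$, so $|W_n(x)|\ge3pb$ implies $k_p\le n$. By
Kolmogorov's maximal inequality and \eqref{bracket},
\[
\P(k_1\le n)\le b^{-2}\E W_n(x)^2,\qquad
\P(k_{j+1}\le n\mid\cF_{k_j})\le CH\|w\|_2^2b^{-2}.
\]
Finally, $\sum_{x\in\Lambda}\E W_n(x)^2\le\E(|T|\wedge n)\,S\,\E\xi^2$ by
\eqref{V}. Now use \eqref{size}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lkey}]
Fix $\beta\in(0,2-d/2)$ and $\eps>0$, and let $\cA:=\{Z\le\eps z_n\}$. By
\eqref{H2}, $n\P(\cA^c)\to0$. So by \eqref{trunc2} we may assume
$\mathcal G_\cA$, at the cost of an event of probability $o(n^{-1/2})$.

We claim that for $n\ge n_0(\eps)$, all $K\ge1$ and all $r\le\gl$,
\begin{multline}\label{claim}
\P\Bigl(E_K\cap\mathcal G_\cA,\
\ninf{\psi_r*X}>C_1K^{3/4}\gl^{4-d}\bigl(\eps a_n(r)+h^\beta\bigr)\Bigr)\\
\le CK^{-1/2}hn^{-1/2},
\end{multline}
with constants that do not depend on $\eps$ or $K$. By \eqref{decay} and
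\eqref{H1}, there is $C_2\ge1$ such that
\[
\ninf{\psi_r*N}\le Cr^{-d}N^*(r)\le C_2r^{-2}\gl^{4-d}a_n(r)Z/z_n .
\]
Put $b:=C_2K^{3/4}r^{-2}\gl^{4-d}(\eps a_n(r)+h^\beta)$. Then
$\ninf{\psi_r*N^\cA}\le b$. If $|T|\le n$ and $n\ge n_0(\eps)$, then \eqref{H2}
gives
\[
\ninf{\psi_r*(\theta-\theta^\cA)*X}
\le n\E\bigl[\ninf{\psi_r*N};\,Z>\eps z_n\bigr]\le b .
\]
Also $\ninf{\psi_r}\le Cr^{-d}\le Cb$, because
$\gl^{4-d}h^\beta\ge r^{4-d}$. By \eqref{tanaka}, \eqref{trunc1} and
Lemma~\ref{Lschauder}, on $E_K\cap\mathcal G_\cA$,
\[
\ninf{\psi_r*X}\le Cr^2\bigl(b+\ninf{\psi_r*M^\cA}\bigr).
\]
If $\ninf{\psi_r*M^\cA}\ge6pb$, then \eqref{bern} shows that
$|\psi_r*M^\cA|\ge3pb$ at no fewer than $cr^d$ points. Apply Lemma~\ref{Lmart}
with $w=\psi_r$ and $\Lambda=\Z^d$, so that $S=\|w\|_2^2\le Cr^{-d}$. Writing
\[
y:=\gl^{4-d}r^{-d}b^{-2}\le K^{-3/2}h^{4-d-2\beta},
\]
we get
\begin{align*}
\P\bigl(E_K,\ \ninf{\psi_r*M^\cA}\ge6pb\bigr)
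&\le Cn^{-1/2}h^{-d}y\,(CKy)^{p-1}\\
&\le Cn^{-1/2}h^{-d}\bigl(CK^{-1/2}h^{4-d-2\beta}\bigr)^p .
\end{align*}
Choosing $p$ with $p(4-d-2\beta)\ge d+1$ proves \eqref{claim}.

To prove \eqref{apriori}, take $\eps=1$. Let $R$ be the least power of two
exceeding $\gl$. Then $X=\varphi_R*X+\sum_{r\le\gl}\psi_r*X$, and
$\ninf{\varphi_R*X}\le C\gl^{4-d}$ when $|T|\le n$. Sum \eqref{claim} over $r$.
On $E_K\cap\mathcal G_\cA$ we find $\ninf X\le CK^{3/4}\gl^{4-d}$, except with
probability $CK^{-1/2}n^{-1/2}$. For large $K$ we have $CK^{3/4}\le K/2$, and so
\[
\P\bigl(\mathcal G_\cA\cap E_K\setminus E_{K/2}\bigr)\le CK^{-1/2}n^{-1/2}.
\]
Summing over the powers of two above a given level gives \eqref{apriori}.

For \eqref{blocks}, fix $K$. Use \eqref{claim} with $\eps$ replaced by
$\eps/(C_1K^{3/4})$ and $\beta$ replaced by some $\beta'\in(\beta,2-d/2)$. For
large $n$ we have $C_1K^{3/4}h^{\beta'}\le h^\beta$ whenever $h\le\rho_n$. Summing
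over $r\le\rho_n\gl$, the probability that $E_K$ holds and \eqref{blocks} fails
is $o(n^{-1/2})$. Let $K\to\infty$ and use \eqref{apriori}.
\end{proof}

\section{The derivative: Proof of Theorem~\ref{T1}}\label{Sder}

Let $d=1$. Section~\ref{Ssuff} gives \eqref{apriori} and the local limit law in
$C^0$. By Lemmas~\ref{Ltight}(ii) and~\ref{Ltransfer}, it remains to show that
\begin{equation}\label{goal}
\P\bigl(|T|\le n,\ [\nabla X]_{0,\rho_n}>\eps\gl^2\bigr)=o(n^{-1/2})
\end{equation}
for all $\eps>0$ and $\rho_n\to0$. The exponent $s=1$ is critical: the bounds
\eqref{blocks} for $\nabla X$ cannot be summed over the scales. We therefore need
an exact inversion of $L$ and a finer truncation.

Let $\Delta F(j):=F(j+1)-2F(j)+F(j-1)$. Let $\eta$ have law $\theta$, and put
$q(j):=\frac12(\E|j-\eta|-|j|)$. Then $q\ge0$, $\sum_jq(j)=\Sigma/2$ and
$\Delta q=\theta-\delta_0$. Thus $LF=-q*\Delta F$, and
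\[
\widehat q(u)=\frac{1-\widehat\theta(u)}{2-2\cos u}\neq0\quad(0<|u|\le\pi),
\qquad\widehat q(0)>0 .
\]
By Wiener's lemma, $q$ has a convolution inverse $\tilde q\in\ell^1(\Z)$. Hence
$\Delta X=-\tilde q*(\delta_0+M)$ by \eqref{tanaka}. Write
$M(I):=\sum_{j\in I}M(j)$. Summing $\Delta X$ over an interval gives
\begin{equation}\label{wiener}
[\nabla X]_{0,\rho}\le C\Bigl(1+\sup_{|I|\le\rho\gl}|M(I)|\Bigr),
\end{equation}
where $I$ runs over intervals of integers.

We bound the supremum by chaining, with a truncation level that depends on the
scale, as in Ossiander's bracketing argument \cite{Oss}. Fix $K\ge1$ and
$\rho\in(0,1)$, and choose $R\in(\rho\gl/2,\rho\gl]$. For $r\le R$, put
$b_r:=\gl^2h^{1/4}$ and
\[
M_r:=M^{\{\xi\le b_r\}},\qquad
M_r':=M_r-M_{r/2}=M^{\{b_{r/2}<\xi\le b_r\}}\quad(r\ge2).
\]
An \emph{$r$-block} is an interval $[kr,(k+1)r)$ with $k\in\Z$. Let $V_r$ and
$V'_r$ be the suprema of $|M_r(J)|$ and $|M'_r(J)|$ over all $r$-blocks $J$, with
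$V_1':=0$. Let $U_r$ be the supremum of $|M_r(I)|$ over all initial segments $I$
of $r$-blocks. Then $U_1=V_1$.

Apply Lemma~\ref{Lmart} with $w=\mathbf 1_{(-r,0]}$, $\Lambda=r\Z$, $b=b_r$ and
$p=3$. Here $S=1$ and $\|w\|_2^2=r$, so
\begin{equation}\label{Vr}
\P\bigl(E_K,\ V_r\vee V_r'\ge9b_r\bigr)
\le Cn^{-1/2}h^{-1/2}(Kh^{1/2})^2=CK^2h^{1/2}n^{-1/2}.
\end{equation}

Let $r\ge2$, and let $I$ be an initial segment of an $r$-block $J$. Then $I$ is
an initial segment of an $r/2$-block, possibly preceded by a whole $r/2$-block.
So $|M_{r/2}(I)|\le V_{r/2}+U_{r/2}$. Next, with $\cA=\{b_{r/2}<\xi\le b_r\}$, we
have $M'_r=A-B$, where $A\ge0$ and $B=\theta^\cA*X\ge0$. Consequently
\[
|M_r'(I)|\le\max\bigl(A(J),B(J)\bigr)\le V_r'+B(J).
\]
On $E_K$,
\[
B(J)\le r\ninf X\,\E[\xi;\,\xi>b_{r/2}]\le CrK\gl^3/b_r=CK\gl^2h^{3/4}.
\]
Thus $U_r\le U_{r/2}+V_{r/2}+V'_r+CK\gl^2h^{3/4}$. Summing over $r\le R$ and using
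\eqref{Vr}, we obtain
\begin{equation}\label{UR}
\P\bigl(E_K,\ U_R>CK\rho^{1/4}\gl^2\bigr)\le CK^2\rho^{1/2}n^{-1/2}.
\end{equation}

Finally, $b_R\ge c\rho^{1/4}\sqrt n$ and $\E\xi^2<\infty$. Therefore
$n\P(\xi>b_R)\to0$ and $n\E[\xi;\,\xi>b_R]=o(\gl^2)$. By \eqref{trunc1} and
\eqref{trunc2}, $|T|\le n$ implies $\|M-M_R\|_1=o(\gl^2)$, outside an event of
probability $o(n^{-1/2})$. An interval of length at most $R$ is a signed sum of
at most three initial segments of $R$-blocks, and $\rho_n\gl\le R$ for large $n$.
So \eqref{wiener} and \eqref{UR} give \eqref{goal}, on letting first
$n\to\infty$, then $\rho\to0$, and then $K\to\infty$ with the help of
\eqref{apriori}.

The statement for $s<1$ follows from
$\omega_s(g_n,\rho)\le\rho^{1-s}\ninf{\dot g_n}$. \qed

\section{Necessity: Proof of the negative part of Theorem~\ref{T2}}\label{Snec}

\subsection{The limit is too rough}
We prove (i), for any $d$. Let $|u|\ge1$, and let $x_1,\dots,x_k$ be the lengths
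of the edges leading to the $k$ leaves in \eqref{crt}. Their joint density is
bounded, and for $k=2$ it is bounded below on $[0,1]^2$. Conditioning on the
spanned subtree, with $k=2$ and $k=4$, gives
\begin{align*}
\E|\widehat\mu(u)|^2&\ge\E e^{-C|u|^2(x_1+x_2)}\ge c|u|^{-4},\\
\E|\widehat\mu(u)|^4&\le\E e^{-c|u|^2(x_1+\dots+x_4)}\le C|u|^{-8}.
\end{align*}
So $Q_R:=R^{4-d}\int_{R\le|u|\le2R}|\widehat\mu(u)|^2\,du$ satisfies
$\E Q_R\ge c$ and $\E Q_R^2\le C$. In particular, $Q_R$ does not tend to $0$ in
probability as $R\to\infty$.

Suppose that the local limit law holds in $C^s$. Then a.s.\ $f$ has compact
support and $\ninf{f(\cdot+y)-2f+f(\cdot-y)}=o(|y|^s)$ as $y\to0$. Apply
Plancherel's theorem with $y=e_i/R$ and sum over $i$. This gives
$Q_R=o(R^{4-d-2s})$ a.s., a contradiction if $s\ge2-d/2$. \qed

\subsection{A large brood cannot be cancelled}
From now on $d\le3$. The next lemma says that if $LX_n$ is small in a suitable
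seminorm, then so are the individual broods. The argument is modelled on
Ottaviani's inequality. Here $n$ runs over all integers.

\begin{lemma}\label{Lnec}
Suppose that the local limit law holds in $C^0$. Let $\mathcal W_n$ be finite
sets of real functions on $\Z^d$ with
$\max_{w\in\mathcal W_n}\|w\|_2^2=o(\gl^{d-4})$, and put
$\Psi_n(F):=\max_{w\in\mathcal W_n}\ninf{w*F}$. If $\Psi_n(LX_{m_n})\pto0$
whenever $n\le m_n=O(n)$, then
\[
n\P\bigl(\Psi_n(N)>\eps\bigr)\to0\qquad\text{for every }\eps>0 .
\]
\end{lemma}

\begin{proof}
Both $\Psi_n(\delta_0)$ and $\Psi_n(\theta)$ are at most $\max_w\|w\|_2$, which
tends to $0$. Choose $H_n$ with $H_n/\gl^{4-d}\to\infty$ and
$H_n\max_w\|w\|_2^2\to0$. Condition on $|T|=m$ for $n\le m\le Bn$, bound
$\P(|T|>Bn)$ by \eqref{size}, and let $B\to\infty$. The hypotheses and
\eqref{tanaka} give
\begin{equation}\label{mix}
\P\bigl(|T|\ge n,\text{ and }\Psi_n(M)>\eps\text{ or }\ninf X>H_n\bigr)
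=o(n^{-1/2}).
\end{equation}

Let $M_{(k)}$ be the sum of the first $k$ terms of $M$. Let $\zeta$ be the first
$k$ with $n\le k\le|T|$ and $\Psi_n(M_{(k)})>2\eps$, or $\infty$ if there is
none. On $\{\zeta<\infty\}$, choose $w\in\mathcal W_n$ and $x$,
$\cF_\zeta$-measurably, with $|w*M_{(\zeta)}(x)|>2\eps$. Consider the martingale
\eqref{mart} with $H=H_n$ and no truncation. Outside the event in \eqref{mix}, it
must change by more than $\eps$ after time $\zeta$. By \eqref{bracket}, this has
conditional probability at most $CH_n\|w\|_2^2/\eps^2=o(1)$. Since
$\P(\zeta<\infty)\le\P(|T|\ge n)$, we conclude that
$\P(\zeta<\infty)=o(n^{-1/2})$.

Let $\zeta'$ be the first $k$ with $n<k\le|T|$ and $\Psi_n(N_k-\theta)>4\eps$. If
$\zeta'$ is finite then so is $\zeta$, and hence
$\P(\zeta'<\infty)=o(n^{-1/2})$. Put $p_n:=\P(\Psi_n(N-\theta)>4\eps)$. For
$n<k\le2n$ and large $n$,
\[
\P(\zeta'=k)=p_n\P(|T|\ge k,\ \zeta'\ge k)
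\ge p_n\bigl(\P(|T|\ge2n)-\P(\zeta'<\infty)\bigr)\ge cp_nn^{-1/2}.
\]
Summing over $k$ gives $np_n\to0$.
\end{proof}

\subsection{The case $\tau>0$}
Suppose that the local limit law holds in $C^s$, where $0\le s<2-d/2$ and
$\tau>0$. This includes $d=3$, $s=0$. We prove \eqref{tail}. Let
$z_n:=\gl^{2-\tau}$. Since $\E\xi^2<\infty$, we can choose $\rho_n\to0$ so slowly
that $\rho_n\gl\ge1$ and $n\P(\xi>\rho_n^{2\tau}\gl^2)\to0$. Put
\[
w_r:=r^{d-\tau}z_n^{-1}\psi_r,\qquad\mathcal W_n:=\{w_r:r\le\rho_n\gl\}.
\]
Then $\|w_r\|_2^2\le Ch^{4-d-2s}\gl^{d-4}=o(\gl^{d-4})$ uniformly on
$\mathcal W_n$.

Let $n\le m=m_n=O(n)$. By Lemma~\ref{Lschauder},
\begin{equation}\label{PsiX}
\Psi_n(LX_m)\le C\max_{r\le\rho_n\gl}h^{-s}\gl^{d-4}\ninf{\psi_r*X_m}.
\end{equation}
If $s<1$, then
\[
|X_m(x-y)-X_m(x)|\le C\gl^{4-d}(|y|/\gl)^s\,\omega_s(g_m,|y|/\gl).
\]
If $s>1$, so that $d=1$, the same bound holds for
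$|X_m(x-y)-X_m(x)+y\nabla X_m(x)|$, with $\omega_{s-1}(\dot g_m,\cdot)$ in place
of $\omega_s(g_m,\cdot)$. Write $\omega(\cdot)$ for the relevant modulus. We have
$\sum_y\psi_r(y)=0$ and $\sum_yy\psi_r(y)=0$. Sum against $\psi_r(y)$, split at
$|y|=\rho_n^{1/2}\gl$, and use \eqref{decay}. This bounds \eqref{PsiX} by
$C\omega(\rho_n^{1/2})+C\rho_n^{1/2}\omega(\infty)$, which tends to $0$ in
probability by tightness.

Lemma~\ref{Lnec} now applies. For $r>\rho_n\gl$ we have directly
$\ninf{w_r*N}\le C\xi\rho_n^{-\tau}\gl^{-2}$, which is at most $C\rho_n^\tau$
except with probability $o(1/n)$. So, outside an event of probability $o(1/n)$,
we have $\ninf{\psi_r*N}\le\eps z_nr^{\tau-d}$ for all $r$. As $\tau<d$, summation
gives $\ninf{\varphi_r*N}\le C\eps z_nr^{\tau-d}$ for all $r$.

The function $\varphi_{4r}^2$ is non-negative and has sum at most $Cr^{-d}$. It is
at least $cr^{-2d}$ for $|j|\le4r$, because $\chi\ge0$. Its Fourier transform is
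supported where $\widehat\varphi_r=1$, so
$\varphi_{4r}^2*\varphi_r=\varphi_{4r}^2$. Therefore
\[
N^*(r)\le Cr^{2d}\ninf{\varphi_{4r}^2*N}\le Cr^d\ninf{\varphi_r*N}
\le C\eps z_nr^\tau .
\]
We have shown that $n\P(\xi_\tau>C\eps z_n)\to0$ for every $\eps>0$. This is
\eqref{tail}, and the proof of (ii) is complete.

For independent displacements, fix $j$ with $\theta(j)>0$. Given $\xi$, the
variable $N(j)\le\xi_\tau$ is binomial with parameters $\xi$ and $\theta(j)$.
Hence
\begin{equation}\label{compare}
c\,\P(\xi>x)\le\P(\xi_\tau>cx)\le\P(\xi>cx),
\end{equation}
and \eqref{tail} is equivalent to the same condition on $\xi$. With $\tau=1$, this
proves the necessity in (iii) for $d=3$.

\subsection{The case $d=2$, $s=0$}
Suppose that the displacements are independent and that the local limit law holds
in $C^0$. By \eqref{A},
\[
c|u|^2\le1-\operatorname{Re}\widehat\theta(u)\le|1-\widehat\theta(u)|\le C|u|^2,
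\qquad u\in[-\pi,\pi]^2 .
\]
Choose $R$ of order $\gl^{1/2}$, and define the real function $G$ by
$\widehat G=(1-\widehat\varphi_R)/(1-\widehat\theta)$. Then $LG=\delta_0-\varphi_R$.
Plancherel's theorem and Fourier inversion give, for large $n$,
\[
\|G\|_2^2\le CR^2,\qquad\ninf G\le C\log n,\qquad
\theta*G(0)\ge G(0)-1\ge c\log n .
\]
Take $\mathcal W_n=\{\gl^{-2}G\}$. The condition on the $\ell^2$ norm in
Lemma~\ref{Lnec} holds. For $n\le m=O(n)$, tightness in $C_0^0$ and $R=o(\gl)$
give
\[
\Psi_n(LX_m)=\gl^{-2}\ninf{X_m-\varphi_R*X_m}\pto0 .
\]
Hence $n\P(G*N(0)>\eps\sqrt n)\to0$ for every $\eps>0$. Given $\xi$, the variable
$G*N(0)$ has mean at least $c\xi\log n$ and is at most $C\xi\log n$. So it is at
least $\frac c2\xi\log n$ with conditional probability bounded away from $0$. It
follows that $n\P(\xi>\sqrt n/\log n)\to0$, which is equivalent to
$\P(\xi>x)=o((x\log x)^{-2})$. This completes the proof of Theorem~\ref{T2}. \qed

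\begin{proof}[Proof of Corollary~\ref{C1}]
Combine Theorems~\ref{T1} and~\ref{T2} with \eqref{compare}.
\end{proof}

\section{Other tree models: Proof of Theorem~\ref{Tstable}}\label{Sother}

In this section $\gl:=\gl_n$, also in the definition of $[F]_{0,\rho}$. We use
standard facts on domains of attraction \cite[Chapter XVII]{Feller}. The sequence
$B_n$ is regularly varying with index $1/\alpha_\xi$, and
\begin{equation}\label{st1}
n\E[\xi;\,\xi>B_n]\le CB_n,\qquad n\E[\xi^2;\,\xi\le KB_n]\le C(K)B_n^2 .
\end{equation}
The Otter--Dwass formula and Gnedenko's local limit theorem give
$\pi_n\sim c/(nB_n)$, and hence $\E(|T|\wedge n)\le Cn/B_n$. The function
$|1-\widehat\theta|$ is positive on $(0,\pi]$ and regularly varying at $0$ with
index $\alpha_\eta$, and $|1-\widehat\theta(1/\gl)|\ge cB_n/n$. Fix
$\beta\in(1,\alpha_\eta)$. Potter's bounds give
\begin{equation}\label{st2}
|1-\widehat\theta(u)|\ge c\,(B_n/n)\,(\gl|u|)^\beta,\qquad1/\gl\le|u|\le\pi .
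\end{equation}

By Duquesne's theorem \cite{Duq}, the contour function of $T_n$, with time
rescaled to $[0,1]$ and heights multiplied by $B_n/n$, converges in distribution
in $C[0,1]$ to a process that is positive on $(0,1)$. In the standard normal case
the limit is twice a Brownian excursion. This has two consequences.

First, the rescaled path lengths in the subtree spanned by $k$ uniform nodes
converge jointly. Given the tree, the displacements along these paths are
independent sums of copies of $\eta$. So the $k$ labels, divided by $\gl$,
converge jointly in distribution. Hence
$n^{-1}\sum_v\delta_{\ell(v)/\gl}$ converges in distribution to a random
probability measure, which is ISE in the standard normal case.

Second, \eqref{central} holds with $n/B_n$ in place of $\sqrt n$. The proof of
Lemma~\ref{Ltransfer} then works with $o(1/B_n)$ in place of $o(n^{-1/2})$.

Let $\rho_n\to0$ and $\Phi_n(F):=(\gl/n)[F]_{0,\rho_n}$; note that
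$\Phi_n(\delta_0)\le\gl/n\to0$. By the proof of Lemma~\ref{Ltight}(i), it now
suffices to show that $\P(|T|\le n,\ \Phi_n(X)>\eps)=o(1/B_n)$.

Assume $|T|\le n$, and express $X$ by Fourier inversion. For $|u|<1/\gl$ use
$|\widehat X|\le n$. Elsewhere use \eqref{st2} and
$\widehat X=(1+\widehat M)/(1-\widehat\theta)$, which follows from
\eqref{tanaka}. We obtain
\[
\Phi_n(X)\le\rho_n+\frac C{B_n}\int_{1/\gl\le|u|\le\pi}
k_n(u)\,|1+\widehat M(u)|\,du,
\]
where $k_n(u):=\gl\min(2,\rho_n\gl|u|)(\gl|u|)^{-\beta}$. Since $\beta>1$, the
integral $I_n$ of $k_n$ over this range tends to $0$.

Let $K\ge1$ and $\cA:=\{\xi\le KB_n\}$. By \eqref{st1}, \eqref{trunc1} and the
first inequality in \eqref{trunc2}, we have
$\ninf{\widehat M-\widehat{M^\cA}}\le CB_n$ outside an event of probability
$C/(KB_n)$. The martingale differences are orthogonal, so for every $u$
\[
\E\bigl[|\widehat{M^\cA}(u)|^2;\,|T|\le n\bigr]
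\le\E(|T|\wedge n)\,\E[\xi^2;\,\xi\le KB_n]\le C(K)B_n .
\]
The inequalities of Minkowski and Chebyshev now give, for large $n$,
\[
B_n\P\bigl(|T|\le n,\ \Phi_n(X)>\eps\bigr)\le C/K+C(K)I_n^2/\eps^2 .
\]
Let $n\to\infty$ and then $K\to\infty$. \qed

\end{document}
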